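\documentclass[12pt]{article}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{A simpler proof of the Gr\"unbaum--Aksenov Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Gr\"unbaum--Aksenov Theorem says that planar graphs with at most three
triangles are 3-colorable. Borodin, Kostochka, Lidick\'y and Yancey derived it
from the Kostochka--Yancey bound for 4-critical graphs by way of three other
coloring theorems and a case analysis. We replace these theorems and the case
analysis by two applications of the pigeonhole principle to triangular faces.
A condensed proof of the bound is included, so no coloring theorem is assumed.
\end{abstract}

\section{Introduction}

All graphs are finite and simple. We regard a \emph{plane} graph as drawn on the
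sphere, so every cycle has two \emph{sides}, both of them open disks. Subgraphs
inherit the drawing. A \emph{$k$-face} is a face of length $k$, and a
\emph{$k$-vertex} is a vertex of degree $k$.

A \emph{3-coloring} gives each vertex one of three colors so that adjacent
vertices get different colors. A graph is \emph{4-critical} if it has no
3-coloring while all its proper subgraphs have one. Thus every graph without a
3-coloring has a 4-critical subgraph. Kostochka and Yancey showed that 4-critical
graphs cannot be very sparse.

\begin{theorem}[\cite{KY}]\label{thm-bound}
A 4-critical graph with $n$ vertices and $e$ edges satisfies $5n-3e\le 2$.
\end{theorem}

From this they deduced the theorem of Gr\"otzsch~\cite{grotzsch} that
triangle-free planar graphs are 3-colorable. Borodin, Kostochka, Lidick\'y and
Yancey~\cite{BKLY} then applied the bound to several extensions of that theorem.
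Our subject is the principal one, which was stated by Gr\"unbaum~\cite{grunbaum},
first proved correctly by Aksenov~\cite{aksenov}, and reproved by
Borodin~\cite{borodin}.

\begin{theorem}[\cite{aksenov,grunbaum}]\label{thm-three}
Every 4-critical plane graph has at least four 3-faces. Consequently, every
planar graph with at most three triangles is 3-colorable.
\end{theorem}

The simplest earlier proof that we know is the one in~\cite{BKLY}. Besides
Theorem~\ref{thm-bound}, it needs a structural lemma on 4-faces, a theorem on
adding an edge to a triangle-free planar graph, and the next two theorems. The
first of them was new in~\cite{BKLY} and extends a result of Jensen and
Thomassen~\cite{JT}.

\begin{theorem}[\cite{BKLY}]\label{thm-vertex}
If a graph $H$ has a vertex $w$ of degree at most 4 such that $H-w$ is planar and
triangle-free, then $H$ is 3-colorable.
\end{theorem}

\begin{theorem}[\cite{grotzsch}]\label{thm-precol}
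If a cycle $C$ of length at most 5 bounds a face of a triangle-free plane graph
$H$, then every 3-coloring of $C$ extends to $H$.
\end{theorem}

With these tools, the proof in~\cite{BKLY} examines a 4-face in which both
identifications of opposite vertices create triangles. It treats 3-prisms
separately, excludes further 4-faces by another reduction, locates all three
triangles, and finally combines colorings of two auxiliary graphs.

Our proof of Theorem~\ref{thm-three} uses none of these tools except
Theorem~\ref{thm-bound}. We make one identification in one 4-face, no matter how
many triangles it creates. By induction, a 4-critical subgraph of the result has
four 3-faces. One of them contains no 3-face of the original graph, and this
yields a precolored 5-cycle around a triangle-free disk. Two chords force the
precoloring and add only three triangular faces, so the same induction hypothesis
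colors the disk.

Several ingredients are borrowed. Identification in a 4-face goes back to
Gr\"otzsch, and we find the 4-face by the count used in~\cite{BKLY}. That paper
also forces a precoloring by inserting something into the face, namely a 4-vertex
or a single chord. Tracing the faces of a critical subgraph back through a
reduction is a familiar device, see~\cite{BDKLY,DL}, where
Theorem~\ref{thm-three} is taken as known. What appears to be new is that this
device and the two chords together let Theorem~\ref{thm-three} serve as its own
induction hypothesis.

So that no work is left in a citation, we also prove Theorem~\ref{thm-bound}. The
argument is that of Kostochka and Yancey~\cite{KY}; see also the notes of
Dvo\v{r}\'ak~\cite{dvorak}. We only shorten it, by merging their two claims on
sets of small potential and by doing without their reduction of triangles with
two 3-vertices. Theorem~\ref{thm-precol} now comes out as a corollary. We include
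Theorem~\ref{thm-vertex} as well. Its deduction is the one from~\cite{BKLY}, so
there the only saving is in the proof of the bound.

All proofs are in Section~\ref{sec-proofs}. Section~\ref{sec-tight} recalls why
the constants cannot be improved.

\section{Proofs}\label{sec-proofs}

To \emph{identify} an independent set of vertices is to merge it into one vertex
and keep one edge from each class of parallel edges. A 3-coloring of the new
graph gives a 3-coloring of the old one.

A 4-critical graph has minimum degree at least 3, since a vertex of smaller
degree could be colored last. It is connected and no clique separates it, since
3-colorings of the parts could be made to agree on the clique by renaming colors.
In particular it is 2-connected. So if it is plane, then every face is bounded by
a cycle and every triangle bounds a face.

\begin{lemma}\label{lem-chords}
Let a 5-cycle $C$ bound a face of a triangle-free plane graph $H$. If some
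3-coloring $\varphi$ of $C$ does not extend to $H$, then there is a 4-critical
plane graph with at most $|V(H)|$ vertices and at most three 3-faces.
\end{lemma}

\begin{proof}
By symmetry, we may assume that $C=c_0c_1c_2c_3c_4$ is colored $3,1,2,1,2$ in
this order. As $H$ is triangle-free, $c_0c_2,c_0c_3\notin E(H)$. Form $H^+$ by
drawing these two chords in the face bounded by $C$. They divide it into three
\emph{new} faces, see Figure~\ref{fig}(a). In $H^+$ the vertex $c_0$ is adjacent
to the whole path $c_1c_2c_3c_4$, so any 3-coloring of $H^+$ would agree with
$\varphi$ after renaming colors. Hence $H^+$ is not 3-colorable, and it has a
4-critical subgraph $W$.

Since $H$ is triangle-free, every 3-face of $W$ has one of the two chords on its
boundary. Both faces of $H^+$ incident with that chord are new, so every 3-face
of $W$ contains a new face. Therefore $W$ has at most three 3-faces.
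\end{proof}

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[vx/.style={circle,fill,inner sep=1.6pt}]
\begin{scope}[yshift=0.55cm]
\node[vx,label=above:$c_0$] (c0) at (90:1.4) {};
\node[vx,label=left:$c_1$]  (c1) at (162:1.4) {};
\node[vx,label=below:$c_2$] (c2) at (234:1.4) {};
\node[vx,label=below:$c_3$] (c3) at (306:1.4) {};
\node[vx,label=right:$c_4$] (c4) at (18:1.4) {};
\draw (c0)--(c1)--(c2)--(c3)--(c4)--(c0);
\draw[dashed] (c2)--(c0)--(c3);
\end{scope}
\node at (0,-1.8) {(a)};
\begin{scope}[xshift=6cm]
\fill[black!12] (-1.3,0) rectangle (1.3,2);
\node[vx,label=left:$u$]  (u) at (-1.3,0) {};
\node[vx,label=right:$v$] (v) at (1.3,0) {};
\node[vx,label=below:$x$] (x) at (0,0.75) {};
\node[vx,label=below:$y$] (y) at (0,-0.75) {};
\node[vx,label=left:$a$]  (a) at (-1.3,2) {};
\node[vx,label=right:$b$] (b) at (1.3,2) {};
\draw (u)--(x)--(v)--(y)--(u)--(a)--(b)--(v);
\draw (x)--(0,1.2);
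\draw[dashed] (u)--(v);
\node at (0.6,1.45) {$D'$};
\node at (0,-1.8) {(b)};
\end{scope}
\end{tikzpicture}
\end{center}
\caption{(a) The chords in Lemma~\ref{lem-chords}. (b) The disk $D$ (shaded) in
the proof of Theorem~\ref{thm-three}. Added edges are dashed.}\label{fig}
\end{figure}

\begin{proof}[Proof of Theorem~\ref{thm-three}]
The second assertion follows from the first, because distinct 3-faces of a
4-critical plane graph are bounded by distinct triangles. Suppose that $G$ is a
4-critical plane graph with at most three 3-faces, chosen with as few vertices as
possible. Write $n$, $e$ and $f$ for its numbers of vertices, edges and faces.

CASE 1: No face of $G$ has length 4. Then $5f\le 2e+6$, and Euler's Formula gives
$10=5n-5e+5f\le 5n-3e+6$. So $5n-3e\ge4$, contrary to Theorem~\ref{thm-bound}.

CASE 2: $G$ has a 4-face $F=uxvy$. By planarity $uv$ and $xy$ are not both edges,
say $uv\notin E(G)$. Draw a new edge $uv$ that cuts $F$ into two halves, and
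identify $u$ and $v$ by contracting it. The resulting plane graph is not
3-colorable, so it has a 4-critical subgraph $W$. By the choice of $G$, the graph
$W$ has at least four 3-faces.

Undo the contraction. The boundary of a 3-face of $W$ turns into either a
triangle of $G$ or a 4-cycle of $G+uv$ through the edge $uv$, and the face turns
into one side of this cycle. The other side contains a vertex of $G$, because $W$
has more than three vertices. In this way we get four pairwise disjoint open
disks. One of them, $D$, contains no 3-face of $G$.

Let $H$ be the subgraph of $G$ drawn in the closure of $D$. Some vertex of $G$
lies outside this closure, so $|V(H)|<n$. Moreover, $H$ is triangle-free. Indeed,
a triangle of $H$ would bound a face of $G$; but one of its sides lies in $D$,
and the other contains a vertex.

It follows that the boundary of $D$ is a 4-cycle $uabv$. Thus $D$ contains one
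half of $F$, say the half bounded by $uxv$, and $ux,xv\in E(H)$. If $x$ were $a$
or $b$, then $H$ would contain the triangle $xbv$ or $uax$. So $x$ lies in $D$,
and the path $uxv$ divides $D$ into that half of $F$ and an open disk $D'$
bounded by the 5-cycle $C=uabvx$, see Figure~\ref{fig}(b). The side of $C$ other
than $D'$ is a face of $H$.

As $x$ has degree at least 3, some edge at $x$ is drawn in $D'$. Hence deleting
the vertices and edges drawn in $D'$ leaves a proper subgraph of $G$, which has a
3-coloring. The restriction of this coloring to $C$ does not extend to $H$, since
$G$ is not 3-colorable. Now Lemma~\ref{lem-chords} contradicts the choice of $G$.
\end{proof}

Next we prove the bound used in Case~1. Planarity plays no role here.

\begin{proof}[Proof of Theorem~\ref{thm-bound}]
The \emph{potential} of a graph $H$ is $\rho(H)=5|V(H)|-3|E(H)|$. It equals 5 if
$H$ has one vertex, and it is at least 6 if $H$ has two or three vertices.
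Suppose that $G$ is 4-critical with $\rho(G)\ge3$, and that its number $n$ of
vertices is as small as possible. Then $n\ge5$, since $\rho(K_4)=2$. Also, every
graph on fewer than $n$ vertices that is not 3-colorable has a 4-critical
subgraph of potential at most 2.

\medskip
CLAIM 1: \emph{Every subgraph $R$ of $G$ with $4\le|V(R)|<n$ has $\rho(R)\ge7$.}

Choose such an $R$ of least potential, and suppose that $\rho(R)\le6$. By this
choice $R$ is induced, and by criticality it is 3-colorable. Let $\varphi$ be any
3-coloring of $R$. In $G$, identify each color class of $\varphi$, and let $X$ be
the set of the at most three resulting vertices. The new graph has fewer than $n$
vertices and is not 3-colorable, so it has a 4-critical subgraph $W$ with
$\rho(W)\le2$. The subgraph $W_X$ of $W$ induced by $V(W)\cap X$ has at least one
vertex, because $G-V(R)$ is 3-colorable.

Form $R'\subseteq G$ by adding to $R$ the vertices of $V(W)\setminus X$ and, for
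each edge of $W$ not in $W_X$, one edge of $G$ from which it arose. Then
$\rho(R')=\rho(R)+\rho(W)-\rho(W_X)<\rho(R)$. By the choice of $R$, the subgraph
$R'$ is spanning, and so
\[
3\le\rho(G)\le\rho(R')=\rho(R)+\rho(W)-\rho(W_X)\le 6+2-5=3 .
\]
Equality holds throughout. Thus $\rho(R)=6$, $R'=G$, and $W_X$ is a single
vertex. The last two facts show that all vertices of $R$ with a neighbor outside
$R$ have the same color in $\varphi$.

Since $G$ is 2-connected, there are two such vertices $a$ and $b$. As $\varphi$
was arbitrary, $R+ab$ is not 3-colorable, so it has a 4-critical subgraph $W'$
with $\rho(W')\le2$. Then $W'-ab$ is a subgraph of $R$ with at least four
vertices and potential at most $5<\rho(R)$. This contradiction proves Claim~1.

\medskip
CLAIM 2: \emph{No 3-vertex of $G$ is adjacent to two 3-vertices.}

Suppose that a 3-vertex $x$ has neighbors $u,y,z$, where $y$ and $z$ are
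3-vertices. If $u$ were adjacent to both $y$ and $z$, then $u,x,y,z$ would span a
subgraph of potential 5, contrary to Claim~1. So we may assume that
$uz\notin E(G)$. Identify $u$ and $z$ into a vertex $w$, and take a 4-critical
subgraph $W$ of the result with $\rho(W)\le2$. Then $w\in V(W)$, since $G$ is
4-critical. After the identification $x$ has degree 2, so $x\notin V(W)$, and
therefore also $y\notin V(W)$.

Split $w$ back into $u$ and $z$, replace each edge of $W$ by one edge of $G$ from
which it arose, and add $x$ with the edges $xu$ and $xz$. This gives a subgraph
of $G-y$ with two more vertices and two more edges than $W$. Its potential is at
most $2+10-6=6$, contrary to Claim~1. This proves Claim~2.

\medskip
Let $G$ have $e$ edges and $s$ vertices of degree 3. The degrees of the other
vertices sum to at least $4(n-s)$, and by Claim~2 also to at least $2s$. Hence
$2e\ge4n-s$ and $2e\ge5s$. Five times the first inequality plus the second gives
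$12e\ge20n$. So $\rho(G)\le0$, a contradiction.
\end{proof}

The proof of Theorem~\ref{thm-three} is now complete. It has not used the two
remaining theorems.

\begin{proof}[Proof of Theorem~\ref{thm-vertex}]
We follow~\cite{BKLY}. Take a counterexample $H$ with fewest vertices and then
fewest edges, and fix a plane drawing of $G=H-w$. By Theorem~\ref{thm-three}, $G$
is 3-colorable, so $H$ is 4-critical by its choice. Hence $G$ is connected and
has minimum degree at least 2, and Theorem~\ref{thm-bound} gives
$\rho(G)\le\rho(H)-5+12\le9$. If $G$ has $e$ edges and $f$ faces, then
$2e-5f=\rho(G)-10<0$ by Euler's Formula. So some face has length at most 4, and
its boundary must be an induced 4-cycle $uxvy$.

Identifying $u$ with $v$, or $x$ with $y$, keeps $G$ planar and does not raise
the degree of $w$. By the choice of $H$, each of these identifications creates a
triangle in $G$. Thus $G$ has a $u,v$-path and an $x,y$-path, both of length 3.
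Their inner vertices are not on the 4-cycle, since $G$ is triangle-free. By
planarity the paths share an inner vertex. It is adjacent to one of $u,v$ and to
one of $x,y$, which gives a triangle in $G$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-precol}]
If $C$ has length 5, combine Lemma~\ref{lem-chords} with
Theorem~\ref{thm-three}. If $C$ has length 4, subdivide one of its edges, give
the new vertex the color missing from its two neighbors, and apply the case of
length 5. The ends of the subdivided edge were precolored differently, so the
extension is also a 3-coloring of $H$.
\end{proof}

\section{Tightness}\label{sec-tight}

The following examples are known. The graph $K_4$ has potential 2 and exactly
four triangles, so neither Theorem~\ref{thm-bound} nor Theorem~\ref{thm-three}
can be improved. Thomas and Walls~\cite{TW} found infinitely many planar
4-critical graphs with both properties, and all planar 4-critical graphs with
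four triangles are described in~\cite{BDKLY}.

Theorem~\ref{thm-vertex} fails for degree 5, as the wheel with five spokes shows.
Theorem~\ref{thm-precol} fails for length 6: color a 6-cycle $1,2,3,1,2,3$ and
join a new vertex to every second vertex of the cycle.

\begin{thebibliography}{99}

\bibitem{aksenov}
V.~A. Aksenov, On the extension of a 3-coloring on planar graphs (in Russian),
\emph{Diskret. Analiz} 26 (1974), 3--19.

\bibitem{borodin}
O.~V. Borodin, A new proof of Gr\"unbaum's 3 color theorem,
\emph{Discrete Math.} 169 (1997), 177--183.

\bibitem{BDKLY}
O.~V. Borodin, Z.~Dvo\v{r}\'ak, A.~V. Kostochka, B.~Lidick\'y and M.~Yancey,
Planar 4-critical graphs with four triangles,
\emph{European J. Combin.} 41 (2014), 138--151.

\bibitem{BKLY}
O.~V. Borodin, A.~V. Kostochka, B.~Lidick\'y and M.~Yancey,
Short proofs of coloring theorems on planar graphs,
\emph{European J. Combin.} 36 (2014), 314--321.

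\bibitem{dvorak}
Z.~Dvo\v{r}\'ak, Density of 4-critical graphs, lecture notes, 2018,
\url{https://iuuk.mff.cuni.cz/~rakdver/barevnost/4critdens.pdf}.

\bibitem{DL}
Z.~Dvo\v{r}\'ak and B.~Lidick\'y, Fine structure of 4-critical triangle-free
graphs~I. Planar graphs with two triangles and 3-colorability of chains,
arXiv:1505.07294.

\bibitem{grotzsch}
H.~Gr\"otzsch, Ein Dreifarbensatz f\"ur dreikreisfreie Netze auf der Kugel,
\emph{Wiss. Z. Martin-Luther-Univ. Halle-Wittenberg Math.-Natur. Reihe}
8 (1959), 109--120.

\bibitem{grunbaum}
B.~Gr\"unbaum, Gr\"otzsch's theorem on 3-colorings,
\emph{Michigan Math. J.} 10 (1963), 303--310.

\bibitem{JT}
T.~R. Jensen and C.~Thomassen, The color space of a graph,
\emph{J. Graph Theory} 34 (2000), 234--245.

\bibitem{KY}
A.~V. Kostochka and M.~Yancey, Ore's conjecture for $k=4$ and Gr\"otzsch's
Theorem, \emph{Combinatorica} 34 (2014), 323--329.

\bibitem{TW}
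R.~Thomas and B.~Walls, Three-coloring Klein bottle graphs of girth five,
\emph{J. Combin. Theory Ser. B} 92 (2004), 115--135.

\end{thebibliography}

\end{document}
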